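\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\O{\mathcal{O}}

\title{A Short Proof of Work-Efficient and\\ Internally-Deterministic Parallel Union-Find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fedorov, Hashemi, Nadiradze and Alistarh showed that Union-Find on a randomly ordered sequence of $m$ edges over $n$ vertices has an internally-deterministic parallel algorithm with $\O(m\,\alpha(n))$ expected work and $\O(m^{2/3}\,\mathrm{polylog}\,m)$ expected depth. We give a short proof of their theorem from two observations. The path from a vertex to its root is modified at most $2\log_2 n$ times, even counting path compression, and an edge in a random position is unlikely to arrive just after one of these modifications. The textbook sequential algorithm can therefore be run speculatively on windows of edges, with no special parallel routine for finding or linking. The proof also lowers the depth to $\O(\sqrt m\log^2 n)$ and extends linear speedup from $\O(m^{1/3-\varepsilon})$ to $\O(\sqrt m/\log^3 m)$ threads.
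\end{abstract}

\section{Introduction}

Many sequential algorithms become parallel once their input is shuffled, because steps that are close in time then seldom depend on each other. Greedy maximal independent set~\cite{BFS,FN} and several incremental geometric algorithms~\cite{BGSS} are well-known examples. An algorithm obtained in this way can be \emph{internally deterministic}: on a given input order its computation does not depend on the schedule, and its results are those of the sequential algorithm.

Blelloch~\cite{Blelloch} asked how much parallelism of this kind is present in Union-Find, where the edges of a graph arrive one by one and its connected components must be maintained. For $m$ shuffled edges on $n$ vertices, Fedorov, Hashemi, Nadiradze and Alistarh~\cite[Theorem~1.1]{FHNA} gave an internally-deterministic algorithm with $\O(m\,\alpha(n))$ expected work and $\O(m^{2/3}\,\mathrm{polylog}\,m)$ expected depth, which scales to $\O(m^{1/3-\varepsilon})$ threads. Here $\alpha$ is the inverse Ackermann function.

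Their proof has three parts. A potential function with time-dependent weights bounds the probability that two random edges collide, summed over time. A second argument passes from pairs to windows of edges, and deals with the correlation between the window positions and the edge order. Finally, the work bound uses the batched find and link routines of Simsiri et al.~\cite{STTW}, which in turn use a linear-work parallel connectivity algorithm.

\paragraph{Contribution}
We replace the first two parts by a direct count and remove the third. Fix an edge $e$ and run the sequential algorithm without it. Only $\O(\log n)$ steps of this run modify data that $e$ would read. Now put $e$ back in a random position. It falls within $S$ steps after such a step with probability $\O(S\log n/m)$. Hence only $\O(S\log n)$ edges, in expectation, can interrupt a window of length $S$.

The count covers every change to the data structure, including those made by path compression. So our parallel algorithm can copy the sequential one pointer for pointer, and its useful work is bounded by the classical sequential analysis. That analysis is the only result about Union-Find that the proof cites. We obtain the following theorem, which contains the main theorem of~\cite{FHNA}.

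\begin{theorem}\label{thm:main}
There is an internally-deterministic Union-Find algorithm for the CRCW PRAM with priority writes that, on a uniformly shuffled sequence of edges, has $\O(m\,\alpha(n))$ expected work and $\O(\sqrt m\log^2 n)$ expected depth. On $T=\O(\sqrt m/\log^3 m)$ threads, and in particular on $T=\O(m^{1/3-\varepsilon})$ threads, its expected running time is $\O(m\,\alpha(n)/T)$. The same bounds hold for Kruskal's algorithm when the edges are given sorted by weight and the sorted order is uniformly random.
\end{theorem}

The proof is in Sections~\ref{sec:collisions} and~\ref{sec:algorithm}. Section~\ref{sec:tight}, which it does not need, applies the same count to the collision bound and the algorithm of~\cite{FHNA}.

\paragraph{Related Work}
The closest work is~\cite{FHNA}, and we know of no other proof of its theorem. We keep its plan of executing a window up to the first failed reservation, and its idea of charging collisions to the growth of the forest. Reservations by priority write are due to Blelloch, Fineman, Gibbons and Shun~\cite{BFGS}. Running a loop speculatively and committing the iterations before the first dependence is an older technique, used for instance in the R-LRPD test~\cite{DYR}. Removing one element and reinserting it at random is a form of backwards analysis~\cite{Seidel}, close in spirit to Chan's proof of the sampling lemma for minimum spanning trees~\cite{Chan}. What we add is the application of this device to windows, and the observation that path compression can be treated as one more source of rare collisions.

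If only the set of accepted edges is wanted, it is the minimum spanning forest with positions as weights. The randomized algorithm of Cole, Klein and Tarjan~\cite{CKT} finds this forest in linear work and logarithmic time for any order. That algorithm is far more involved and does not follow the sequential execution. We do not use it.

\section{Notation and Preliminaries}

The input is a graph $G=(V,E)$ with $n\ge2$ vertices and $m$ edges, listed as $e_1,\dots,e_m$. We assume that no vertex is isolated, so $n\le 2m$; isolated vertices would only add their cost of initialization. Put $L=\lfloor\log_2 n\rfloor$.

We use the standard forest with linking by rank and path compression. Each vertex $x$ has a \emph{record} consisting of a parent, initially $x$, and a rank, initially $0$. Let $P(x)$ be the current path from $x$ to its root, including both ends. \emph{Step} $j$ of the sequential algorithm calls \texttt{union} on $e_j$.

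\begin{center}
\begin{minipage}{0.88\linewidth}
\begin{verbatim}
bool union(u, v):
  a := find(u)      // returns the root, and points all of P(u) at it
  b := find(v)
  if a == b: return false
  if a.rank > b.rank: swap(a, b)
  a.parent := b
  if a.rank == b.rank: b.rank += 1
  return true
\end{verbatim}
\centering\textbf{Listing 1:} The sequential operation.
\end{minipage}
\end{center}

The \emph{footprint} of this call is $F=P(u)\cup P(v)$, taken just before the call. The call reads and writes only records in $F$, and takes $\Theta(|F|)$ time. Ranks increase strictly along paths, and a root of rank $r$ has at least $2^r$ vertices in its tree. Hence all ranks are at most $L$, and $|F|\le 2L+2$. We use the classical bound on the total time.

\begin{theorem}[Tarjan~\cite{Tarjan}; Tarjan and van Leeuwen~\cite{TvL}]\label{thm:tarjan}
Starting from $n$ singletons, any $m$ calls to Listing~1 take $\O((m+n)\,\alpha(n))$ time.
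\end{theorem}

\subsection{Definition of Collisions}

Fix an integer window size $S\ge1$.

\begin{definition}\label{def:hit}
A step \emph{hits} a vertex $w$ if it changes the record of a vertex on $P(w)$, where the path is taken just before the step. The edge $e_j$ is \emph{exposed} if some step $k$ with $j-S<k<j$ hits one of its endpoints.
\end{definition}

Rewriting a record with the value it already has is not a change. For example, attaching a tree to a root of higher rank does not change the record of that root. This is why we link by rank and not by size.

\subsection{The Random Process}

The graph is arbitrary, and expectations are over a uniformly random order of its edges. Hits and exposed edges are defined by the sequential run alone. The probabilistic argument therefore never refers to the windows that the parallel algorithm chooses.

\subsection{Model of Parallelism}\label{sec:model}

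As in~\cite{FHNA}, we use a CRCW PRAM with the unit-cost instruction \texttt{write\_min}, which replaces the content of a cell by the minimum of that content and a given value. \emph{Work} is the number of instructions, and \emph{depth} is the length of the longest chain of dependent instructions.

Our algorithm is a sequence of parallel loops, each consisting of $\O(m)$ sequential tasks. If its work is $W$ and its depth is $D$, it runs on $T$ threads in time $\O(W/T+D\log m)$. This is Brent's scheduling~\cite{Brent}: advance each of the $k$ unfinished tasks by one instruction, remove the finished ones by prefix sums, and repeat. One such round takes $\O(k/T+\log m)$ time.

\section{Collision Analysis}\label{sec:collisions}

We first show that each vertex is seldom hit, whatever the order. We then show that in a random order few edges arrive soon after a hit.

\begin{lemma}\label{lem:hits}
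In every edge order, each vertex $w$ is hit by at most $2L$ steps.
\end{lemma}

\begin{proof}
Let $r$ be the rank of the root of $w$, and let $d$ be the number of links on $P(w)$. A compression or a link that changes no record on $P(w)$ leaves $r$ and $d$ as they are. Consider one that does change such a record.
\begin{itemize}
\item A compression redirects a vertex of $P(w)$ from a non-root parent to the root. Then $d$ decreases and $r$ is unchanged.
\item A link either increments the rank of the root of $w$, or places that root under one that ends up with higher rank. Then $r$ grows by at least $1$ and $d$ grows by at most $1$.
\end{itemize}
So $2r-d$ never decreases, and every step that hits $w$ raises it by at least $1$. It starts at $0$ and never exceeds $2L$.
\end{proof}

The next lemma holds for any definition of hits in which the vertices hit by step $k$ are determined by $e_1,\dots,e_k$.

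\begin{lemma}\label{lem:reinsert}
If each vertex is hit by at most $K$ steps in every order, then the expected number of exposed edges is at most $2K(S-1)$.
\end{lemma}

\begin{proof}
Fix an edge $e$, and condition on the relative order $\sigma$ of the other $m-1$ edges. The position of $e$ is then uniform in $\{1,\dots,m\}$. In the sequential run on $\sigma$ alone, at most $2K$ steps hit an endpoint of $e$. Wherever $e$ is inserted, the steps before it are the same as in this run. So $e$ is exposed only if its position is one of $k+1,\dots,k+S-1$, for one of these at most $2K$ steps $k$. This has probability at most $2K(S-1)/m$. Sum over the $m$ edges.
\end{proof}

Taking $K=2L$ gives the only probabilistic fact that we need.

\begin{corollary}\label{cor:exposed}
Under Definition~\ref{def:hit}, the expected number of exposed edges is at most $4L(S-1)$.
\end{corollary}

\section{Work-Efficient Union-Find}\label{sec:algorithm}

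\subsection{Parallel Algorithm}

A \emph{trial} of an edge computes what Listing~1 would do on the current forest, without modifying the forest. It walks the two paths and returns the footprint $F$, the list of changes to records, and the Boolean answer. This takes $\O(|F|)$ time.

Each iteration of Listing~2 makes a trial of each of the next $S$ edges. An edge reserves the records it would change, and \emph{fails} if an earlier edge has reserved a record in its footprint. The trials before the first failure are committed, and the rest are discarded. The reservation field of a vertex is not part of its record.

\begin{center}
\begin{minipage}{0.92\linewidth}
\begin{verbatim}
void union_find(e[1..m]):
  parallel for x in V:
    x.parent := x;  x.rank := 0;  x.reservation := infinity
  i := 1
  while i <= m:
    end := min(i + S, m + 1);  stop := end
    parallel for j in [i, end):                            // reserve
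      (F[j], changes[j], answer[j]) := trial(e[j])
      for each vertex x in changes[j]: write_min(x.reservation, j)
    parallel for j in [i, end):                            // check
      if x.reservation < j for some x in F[j]: write_min(stop, j)
    parallel for j in [i, end):                            // commit
      for each x in F[j]: x.reservation := infinity
      if j < stop: apply changes[j] and report answer[j]
    i := stop
\end{verbatim}
\centering\textbf{Listing 2:} The parallel algorithm.
\end{minipage}
\end{center}

\subsection{Algorithm Analysis}

All reservations equal $\infty$ at the start of an iteration. So position $j$ fails exactly when some \texttt{changes[k]} with $i\le k<j$ contains a vertex of \texttt{F[j]}. Position $i$ never fails, and thus every iteration commits at least one edge. Call an iteration \emph{interrupted} if some position fails, that is, if $\mathit{stop}<\mathit{end}$.

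\begin{lemma}\label{lem:iteration}
Suppose that an iteration starts with the sequential forest after step $i-1$.
\begin{enumerate}
\item[(a)] For $i\le j<\mathit{stop}$, the trial of $e_j$ has the same footprint, changes and answer as sequential step $j$. These trials change disjoint sets of records, and the iteration ends with the sequential forest after step $\mathit{stop}-1$.
\item[(b)] If the iteration is interrupted, then $e_{\mathit{stop}}$ is exposed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction on $j$, steps $i,\dots,j-1$ make exactly the changes listed by their trials. Since $j$ does not fail, none of these changes is to a record in \texttt{F[j]}. Step $j$ therefore reads the same values as the trial of $e_j$, and acts in the same way. Its own changes lie within \texttt{F[j]}, so they are disjoint from the earlier ones. Applying all the lists in parallel thus has the same effect as applying them in order.

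(b) Let $j=\mathit{stop}$, and take the least $k\in[i,j)$ such that \texttt{changes[k]} contains a vertex of \texttt{F[j]}. By (a), steps $i,\dots,k-1$ change no record in \texttt{F[j]}. So just before step $k$, the set \texttt{F[j]} is still the union of the paths of the two endpoints of $e_j$. By (a) again, step $k$ changes a record in this set, and so it hits an endpoint. Finally, $j-S<i\le k<j$.
\end{proof}

By induction, the hypothesis of the lemma holds in every iteration.

\begin{theorem}\label{thm:window}
Listing~2 is internally deterministic on every edge order. On a uniformly random order, its expected work is $\O\big(m\,\alpha(n)+(S-1)^2L^2\big)$ and its expected depth is $\O\big((m/S+SL)\,L\big)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:iteration}(a), the answers and the forest after each iteration are those of the sequential algorithm. Within one parallel loop, no task reads a cell that another task writes, and writes to a common cell either take a minimum or all store $\infty$. So the whole computation is independent of the schedule.

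Let $B$ be the number of interrupted iterations. The value of $\mathit{stop}$ increases strictly from one iteration to the next, so by Lemma~\ref{lem:iteration}(b), $B$ is at most the number of exposed edges. Corollary~\ref{cor:exposed} gives
\[
\mathbb{E}[B]\le 4L(S-1).
\]

Every other iteration, except possibly the last, commits $S$ edges. Hence there are at most $\lceil m/S\rceil+B$ iterations. Each has depth $\O(L)$, which proves the depth bound.

The work that an iteration spends on position $j$ is proportional to the size of \texttt{F[j]}. Each edge is committed once, with its sequential footprint, so by Theorem~\ref{thm:tarjan} the committed trials cost $\O(m\,\alpha(n))$ in total. Only interrupted iterations discard trials. Each discards at most $S-1$ of them, at a cost of $\O(L)$ apiece. The discarded trials therefore cost $\O(B(S-1)L)$, which is $\O((S-1)^2L^2)$ in expectation.
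\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for Union-Find]
Take $S=\lceil\sqrt m/L\rceil$. Then $(S-1)L\le\sqrt m$ and $m/S\le L\sqrt m$. By Theorem~\ref{thm:window}, the expected work is $\O(m\,\alpha(n))$ and the expected depth is $\O(\sqrt m\log^2 n)$. By Section~\ref{sec:model}, the expected time on $T$ threads is $\O(m\,\alpha(n)/T+\sqrt m\log^3 m)$. The first term dominates when $T=\O(\sqrt m/\log^3 m)$.
\end{proof}

\subsection{Extension to MST}

Kruskal's algorithm~\cite{Kruskal} calls \texttt{union} on the edges in order of weight, and keeps those for which the answer is \texttt{true}. Listing~2 reports the same answers, so on a sorted sequence it finds a minimum spanning forest. The bounds above apply whenever the sorted order is uniformly random, for example when the weights are independent samples from one continuous distribution. This completes the proof of Theorem~\ref{thm:main}.

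\section{Comparison with the Lower Bounds}\label{sec:tight}

Fedorov et al.\ use a narrower notion of collision. Two edges \emph{collide} in their sense if each joins two distinct components, and the component that the linking rule regards as smaller is the same for both. Let $p_t$ be the probability that two distinct random unprocessed edges collide after $t$ steps. Their central estimate is $\sum_t p_t=\O(\log n\log m)$, for linking rules of logarithmic depth. They suggest that the factor $\log m$ may be unnecessary, and Lemma~\ref{lem:reinsert} confirms this.

\begin{theorem}\label{thm:pt}
If the linking rule keeps the depth of the uncompressed forest at most $H$ in every order, then $\sum_{t=0}^{m-2}p_t\le 2H$.
\end{theorem}

\begin{proof}
Say that a step hits the vertices of the tree whose root it places under another root. Each hit raises the uncompressed depth of a vertex by one, so we may take $K=H$. The edges $e_{t+1}$ and $e_{t+2}$ are a uniformly random pair among those unprocessed after $t$ steps, so they collide at that time with probability $p_t$. If they do, step $t+1$ hits an endpoint of $e_{t+2}$. Apply Lemma~\ref{lem:reinsert} with $S=2$.
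\end{proof}

The proof of Lemma~\ref{lem:reinsert} is linear in the number of hits. So for a randomized rule whose coins are independent of the order, it suffices that $H$ bounds the expected depth in every fixed order. For $H=\O(\log n)$, Theorem~\ref{thm:pt} matches the lower bound $\Omega(\log n)$ proved in~\cite{FHNA} for cycles.

The parallel algorithm of~\cite{FHNA} executes each window up to the first edge that collides, in their sense, with an earlier edge of the window.

\begin{theorem}
With linking by size, that algorithm makes at most $\lceil m/S\rceil+2L(S-1)$ iterations in expectation.
\end{theorem}

\begin{proof}
Say that a step hits $w$ if it increases $\lfloor\log_2 s(w)\rfloor$, where $s(w)$ is the size of the component of $w$. Then we may take $K=L$. Suppose that a window starting at $e_i$ is interrupted at $e_j$. Then some $e_k$ with $i\le k<j$ joins the component of an endpoint $w$ of $e_j$ to another component at least as large, both taken after step $i-1$. Sequential steps $i,\dots,k$ therefore at least double $s(w)$, and one of them hits $w$. So $e_j$ is exposed. Distinct windows are interrupted at distinct edges, and Lemma~\ref{lem:reinsert} applies.
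\end{proof}

For $S=\lceil\sqrt{m/L}\,\rceil$ this is $\O(\sqrt{m\log n})$ iterations. It is within a factor $\O(\log m)$ of the lower bound $\Omega(\sqrt{m/\log m})$ that~\cite{FHNA} proves on cycles, with random tie-breaking, for algorithms that process collision-free prefixes.

\section{Discussion}

\paragraph{Overview}
The proof uses two properties of the sequential algorithm. Each operation is short, and the data it would read changes only a few times during a run. Given these, a random order makes speculation cheap, and no part of the data structure has to be redesigned for parallel use.

\paragraph{Future Work}
Like the bounds of~\cite{FHNA}, our upper bounds hold in expectation. We have not measured the practical cost of reserving the records changed by compression. We also leave open whether a comparably simple algorithm reaches polylogarithmic depth by committing edges beyond the first failure.

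\end{document}
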